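\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sn}{\mathbf{S}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Sharp variance inequalities for arbitrary statistics under the Ewens and Ewens--Pitman Sampling Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{{\it AMS subject classification.} Primary 60C05; secondary 60E15, 60G09. {\it Key words and phrases.} Random permutation, additive function, maximal correlation, thinning, Tur\'an--Kubilius inequality.}

\begin{abstract}
Baron\.{e}nas, Manstavi\v{c}ius and \v{S}apokait\.{e} found the best constant in the variance inequality for linear functions of the cycle counts of an Ewens permutation. We show that their theorem is a limiting case of a sharp inequality which holds for every function on the symmetric group and for the two-parameter Ewens--Pitman law. It gives the exact maximal correlation between a permutation and a random selection of its cycles. We also find the exact constants for sums of arbitrary weights of individual cycles and, in the Ewens case, the asymptotically exact ones for general additive functions.
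\end{abstract}

\section{Introduction and results}

The subject of this paper is the variance of a function of a random permutation. Bounds whose constant is exact for every size are known for linear functions of the cycle counts under the Ewens probability. We treat arbitrary functions and admit a second parameter. The method combines a triangular operator acting on sets of letters with a gradual exposure of the cycles.

Let $\Sn$ be the group of permutations of $N=\{1,\dots,n\}$. We identify a permutation $\sigma$ with the set of its cycles $c$, fixed points included. Write $|c|$ for the length of $c$, $w=w(\sigma)$ for the number of cycles, and $k_j$ for the number of cycles of length $j$. The relation $i\sim j$ means that the letters $i$ and $j$ lie in one cycle. Throughout, $0\le\alpha<1$ and $\theta>0$. Put
\[
(x)_m=\prod_{i=0}^{m-1}(x+i),\qquad [x]_m=\prod_{i=0}^{m-1}(x+i\alpha),\qquad
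\varphi(\sigma)=\prod_{c\in\sigma}\frac{(1-\alpha)_{|c|-1}}{(|c|-1)!}.
\]
The \textit{Ewens--Pitman probability} on the permutations of a finite set $A$ is
\begin{equation}\label{nu}
\nu^A_{\alpha,\theta}(\sigma)=\frac{[\theta]_{w(\sigma)}\,\varphi(\sigma)}{(\theta)_{|A|}}.
\end{equation}
Under it, the supports of the cycles form the $(\alpha,\theta)$-partition of \cite[Chap.~3]{Pit}, and the cyclic orders are independent and uniform. The Ewens probability is the case $\alpha=0$. Unless stated otherwise, $\sigma$ has the law $\nu^N_{\alpha,\theta}$.

For $\alpha=0$ and $n\ge2$, Baron\.{e}nas, Manstavi\v{c}ius and \v{S}apokait\.{e} \cite{BMS} proved that
\begin{equation}\label{BMS}
\Var\sum_{j\le n}a_jk_j\le\frac{\theta+2}{\theta+1}\sum_{j\le n}a_j^2\,\E k_j
\end{equation}
and that the constant is attained. This completed earlier work on $\theta=1$ and $\theta=2$ (see \cite{KlM}, \cite{MZ}). The matching lower bound is due to Manstavi\v{c}ius \cite{M20}. These results concern a space of statistics of dimension $n$.

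To reach all functions on $\Sn$, we thin the permutation. Let $0<p<1$ and $q=1-p$. Given $\sigma$, keep a specified set of $l$ of its $w$ cycles, and erase the others, with probability
\begin{equation}\label{thin}
[p\theta]_l\,[q\theta]_{w-l}\big/[\theta]_w .
\end{equation}
Denote the set of kept cycles by $\sigma_p$. If $\alpha=0$, the cycles are kept independently with probability $p$. If $\alpha>0$, they are kept conditionally independently with a common probability drawn from the law ${\rm Beta}(p\theta/\alpha,q\theta/\alpha)$.

\begin{thm}\label{T1}
Let $n\ge2$ and
\[
\kappa=\frac{q(q\theta+\alpha)(\theta+1)}{(\theta+\alpha)(q\theta+1)}.
\]
Then every function $F\colon\Sn\to\R$ satisfies
\begin{equation}\label{main}
\Var\E(F\mid\sigma_p)\le(1-\kappa)\Var F .
\end{equation}
Equality holds if and only if, for some real coefficients,
\begin{equation}\label{pair}
F=b+\sum_{i<j}b_{ij}\one\{i\sim j\}.
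\end{equation}
\end{thm}

Thus the maximal correlation of $\sigma$ and $\sigma_p$ is $\sqrt{1-\kappa}$, whatever $n\ge2$ is. For $\alpha=0$ we have $1-\kappa=p+pq/(q\theta+1)$. The corresponding constant for independent variables is $p$ (see \cite{MB}), so the second term measures the dependence of the cycles.

Let us see how Theorem \ref{T1} contains (\ref{BMS}). Take any function $G$ of $\sigma_p$ and set $H=\E(G\mid\sigma)$. Since $\Var H=\Cov(\E(H\mid\sigma_p),G)$, the Cauchy inequality and (\ref{main}) give
\[
\Var H\le(1-\kappa)\Var G.
\]
Now let $\alpha=0$, $G=\sum_{c\in\sigma_p}a(c)$ and $h=\sum_{c\in\sigma}a(c)$. Then $H=ph$ and $\Var G=p^2\Var h+pq\,\E\sum_{c\in\sigma}a(c)^2$. Hence
\[
\Var h\le\Big(1+\frac1{q(\theta+1)}\Big)\E\sum_{c\in\sigma}a(c)^2 .
\]
Letting $p\to0$ and taking $a(c)=a_{|c|}$, we recover (\ref{BMS}). The opposite limit, $p\to1$, yields a Poincar\'e inequality.

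\begin{cor*}
Let $\alpha=0$, and let $F$ depend only on the partition of $N$ into cycles. Denote by $\Delta_{cc'}F$ the change of $F$ when two different cycles $c,c'$ are merged. Then
\[
\Var F\le\frac1{\theta+1}\,\E\sum_{\{c,c'\}\subset\sigma}(\Delta_{cc'}F)^2,
\]
with equality for the functions (\ref{pair}).
\end{cor*}

The weight $a(c)$ above may depend on the letters of $c$ and on their order. This covers, for instance, all sums $\sum_ib_{i,\sigma(i)}$. The next theorem is the two-parameter form of (\ref{BMS}) for such weights.

\begin{thm}\label{T2}
Let $n\ge2$, let $a$ be a real function on the set of all cycles with letters in $N$, and put
\[
h=\sum_{c\in\sigma}a(c),\qquad Q(a)=\E\sum_{c\in\sigma}a(c)^2+\frac\alpha\theta(\E h)^2 .
\]
Then
\[
\Big(1-\frac{(1-\alpha)(2-\alpha)}{(\theta+\alpha+1)(\theta+\alpha+2)}\Big)\min_\ell Q(a-\ell)\le\Var h\le\frac{\theta+2}{\theta+\alpha+1}\,Q(a),
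\]
where $\ell$ runs through the functions $\ell(c)=\sum_{i\in c}\lambda_i$, $\lambda_i\in\R$. The upper bound is attained at
\[
a(c)=(\theta+2)|c|(|c|-1)-2(1-\alpha)(n-1)|c| .
\]
If $n\ge3$, the lower bound is attained by a non-constant $h$.
\end{thm}

The second term of $Q$ cannot be dropped at the price of a larger constant. For $\alpha>0$, the number of cycles has mean of order $n^\alpha$ and variance of order $n^{2\alpha}$ (see \cite[Chap.~3]{Pit}).

Another extension of (\ref{BMS}) concerns the general additive functions $\sum_jh_j(k_j)$. A bound with an unspecified constant is given in \cite{MS}. Karbonskis and Manstavi\v{c}ius \cite{KM} obtained asymptotically sharp bounds for $\theta=1$ and strongly additive functions, that is, for $h_j(k)=a_j\one\{k\ge1\}$. (See also the dissertation \cite{Kar}, whose full text we could not consult.) We settle the case of all $h_j$ and all $\theta$, comparing with the actual variances of the summands.

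\begin{thm}\label{T3}
Let $\alpha=0$. There is a sequence $\varepsilon_n=\varepsilon_n(\theta)\to0$ such that, for $n\ge2$, arbitrary real functions $h_1,\dots,h_n$ and $h=\sum_jh_j(k_j)$,
\begin{align*}
\Var h&\le\Big(\frac{\theta+2}{\theta+1}+\varepsilon_n\Big)\sum_{j\le n}\Var h_j(k_j),\\
\Var h&\ge\Big(\frac{\theta(\theta+3)}{(\theta+1)(\theta+2)}-\varepsilon_n\Big)\min_{\lambda\in\R}\sum_{j\le n}\Var\big(h_j(k_j)-\lambda jk_j\big).
\end{align*}
Neither constant can be improved.
\end{thm}

The results closest to Theorem \ref{T1} come from kinetic theory. Carlen, Carvalho and Loss \cite{CCL} computed the spectral gap of Kac's walk by an induction based on a one-particle operator which is triangular on polynomials. For resampling dynamics of Dirichlet laws, see \cite{Cap}, \cite{KQS} and \cite{CQS}. We borrow from this work both the use of triangularity and the passage from linear to arbitrary functions. When $\alpha=0$ and $F$ depends on the cycle lengths only, Theorem \ref{T1} and the Corollary are discrete counterparts of such gap formulas and might be reached from them by a limit. We know of no earlier version for $\alpha>0$ or for general functions on $\Sn$. The continuous form of the induction follows the localization schemes of Chen and Eldan \cite{CE}. The representation by clusters in Section 3 is a case of Pitman's coagulation--fragmentation duality \cite{Pit99}.

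We begin with Theorem \ref{T2}, because its spectral lemma is needed for Theorem \ref{T1}.

\section{Proof of Theorem 2}

The idea is to work with sets of letters instead of cycle lengths. The covariance operator is then triangular in an obvious basis.

We recall from \cite[Chap.~3]{Pit} that (\ref{nu}) also defines a probability for $\theta=0$, after the common factor $\theta$ is cancelled. For $\theta\ge0$ the partitions are \textit{consistent}: an $(\alpha,\theta)$-partition of $A$ induces an $(\alpha,\theta)$-partition on each subset of $A$. In particular, $r$ given letters lie in one block with probability $(1-\alpha)_{r-1}/(\theta+1)_{r-1}$.

A slightly more general model will be useful. Let $\Pi$ be an $(\alpha,\theta)$-partition of $N$. Given $\Pi$, let each block $B$ independently receive a decoration, from a finitely supported law depending only on $B$. A block with a possible decoration is a \textit{component}. Let $P(\tau)>0$ be the probability that the component $\tau$ occurs. For a real function $a$ on components, let $h_a$ be the sum of $a(\tau)$ over the occurring ones. These functions form a Euclidean space $\cH$ with
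\[
\langle a,b\rangle=\sum_\tau P(\tau)a(\tau)b(\tau)+\frac\alpha\theta\,\E h_a\,\E h_b .
\]
For $\emptyset\ne S\subset N$, let $\chi_S(\tau)$ be the indicator that $S$ is contained in the block of $\tau$. Write $\chi_i=\chi_{\{i\}}$ and
\[
\cP_r={\rm span}\{\chi_S:1\le|S|\le r\},\quad \cH_r=\cP_r\cap\cP_{r-1}^\perp,\quad \cH_*=\cP_n^\perp,
\]
where $\cP_0=\{0\}$. By M\"obius inversion, the $\chi_S$ are a basis of the functions depending on the block only. Thus these functions form $\cP_n$, and $\dim\cH_r=\binom nr$. Finally, set
\[
d_r=\frac{(1-\alpha)_{r-1}}{(\theta+\alpha+1)_{r-1}},\qquad\Lambda_r=1+(-1)^rd_r,\qquad\Lambda_*=1 .
\]

\begin{lem}\label{L1}
If $r\in\{*,1,\dots,n\}$, $a\in\cH_r$ and $b\in\cH$, then
\[
\Cov(h_a,h_b)=\Lambda_r\langle a,b\rangle .
\]
\end{lem}

\textit{Proof}. Suppose first that $a$ has mean zero over the decorations of each block. Then $\E(h_a\mid\Pi)=0$ and $a\perp\cP_n$. Every function is the sum of such a function and an element of $\cP_n$, so these functions form $\cH_*$. By conditional independence, pairs of different components contribute nothing to $\E h_ah_b$. This proves the case $r=*$, and we may now assume that $a,b\in\cP_n$.

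Since $[\theta]_w=\theta[\theta+\alpha]_{w-1}$, given $B\in\Pi$ the other blocks form an $(\alpha,\theta+\alpha)$-partition of $N\setminus B$. Let $u(A)$ be the mean of $h_a$ for an $(\alpha,\theta+\alpha)$-partition of $A$, and define
\[
(Ma)(B)=a(B)+u(N\setminus B)-u(N).
\]
With $P(B)$ the probability that $B\in\Pi$, we obtain
\begin{equation}\label{prod}
\E h_ah_b=\sum_BP(B)\,b(B)\,(Ma)(B)+u(N)\,\E h_b .
\end{equation}
For $b\equiv1$ this reads $\E\,wh_a=\E h_{Ma}+u(N)\E w$, where $w$ is the number of blocks. On the other hand, $[\theta+\alpha]_w=[\theta]_w(\theta+\alpha w)/\theta$, so that
\[
u(N)(\theta+\alpha\E w)=\theta\,\E h_a+\alpha\,\E\,wh_a .
\]
The two relations give $u(N)=\E h_a+(\alpha/\theta)\E h_{Ma}$. Hence (\ref{prod}) becomes
\[
\Cov(h_a,h_b)=\langle Ma,b\rangle .
\]
In particular, $M$ is self-adjoint on $\cP_n$.

If $a=\chi_S$ and $|S|=r$, then $h_a$ is the indicator that $S$ lies in one block. By consistency, $u(A)=d_r\one\{S\subset A\}$. Therefore
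\begin{equation}\label{tri}
M\chi_S=\chi_S+d_r\Big(\prod_{i\in S}(1-\chi_i)-1\Big)\in\Lambda_r\chi_S+\cP_{r-1}.
\end{equation}
So $M$ preserves every $\cP_r$ and, being self-adjoint, every $\cH_r$. Consequently, $M-\Lambda_r$ maps $\cH_r$ into $\cH_r\cap\cP_{r-1}=\{0\}$. \qed

\medskip
\textit{Proof of Theorem} \ref{T2}. Take uniform cyclic orders as decorations. Then $Q(a)=\langle a,a\rangle$, and the functions $\ell$ form $\cH_1$. Since $1=d_1>d_2>\dots>0$, the largest eigenvalue is $\Lambda_2=(\theta+2)/(\theta+\alpha+1)$. Moreover, $\Lambda_1=0$ and all other eigenvalues are at least $1-d_3$. This gives both bounds, with equality on $\cH_2$ and on $\cH_3$ respectively.

Finally, $M$ maps $\cP_2$ onto $\cH_2$. By (\ref{tri}), it sends $|c|(|c|-1)$ to
\[
\Lambda_2|c|(|c|-1)-2d_2(n-1)|c|,
\]
which is a multiple of the function in the theorem. \qed

\section{Proof of Theorem 1}

We first represent (\ref{thin}) as an independent thinning. Take a $(0,\theta)$-partition $\Pi$ of $N$, and decorate each block $B$ with a permutation of $B$ having the law $\nu^B_{\alpha,0}$. Call the resulting components \textit{clusters}, and let $\sigma$ be the union of their cycles. A given set of $m$ clusters, having $w_1,\dots,w_m$ cycles, has probability
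\begin{equation}\label{clus}
\frac{\varphi(\sigma)}{(\theta)_n}\,\theta^m\prod_{i\le m}\alpha^{w_i-1}(w_i-1)!,
\end{equation}
where $0^0=1$. If $\alpha=0$, the clusters are just the cycles.

The sum of $s^m\prod_i\alpha^{w_i-1}(w_i-1)!$ over all partitions of an $l$-set, with $m$ parts of sizes $w_i$, equals $[s]_l$. Hence (\ref{clus}) has the following consequences.

\begin{itemize}
\item[(a)] The law of $\sigma$ is $\nu^N_{\alpha,\theta}$. If $\alpha>0$ then, given $\sigma$, its cycles are grouped into clusters by a $(0,\beta)$-partition, where $\beta=\theta/\alpha$.
\item[(b)] Given that a cluster $\tau$ occurs, the other clusters follow the same model on the remaining letters.
\item[(c)] If the clusters are kept independently with probability $p$, the kept cycles obey (\ref{thin}). Given the kept clusters, the erased ones follow the model with $q\theta$ in place of $\theta$ on the remaining letters. In particular, the conditional law of $\sigma$ depends only on $\sigma_p$.
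\end{itemize}

We apply Lemma \ref{L1} to the clusters, with the parameters $(0,\theta)$. Thus, in this section, $\langle a,b\rangle=\sum_\tau P(\tau)a(\tau)b(\tau)$ and $d_r=(r-1)!/(\theta+1)_{r-1}$. Put $\tilde h_a=\E(h_a\mid\sigma)$.

\begin{lem}\label{L2}
Let $n\ge2$. There are numbers $\gamma_r$ such that
\[
\Cov(\tilde h_a,\tilde h_b)=\gamma_r\langle a,b\rangle,\qquad a\in\cH_r,\quad b\in\cP_n,\quad 1\le r\le n.
\]
For even $r$,
\[
0\le\gamma_r\le\gamma_2=\frac{\theta(1-\alpha)(\theta+2)}{(\theta+\alpha)(\theta+1)} .
\]
\end{lem}

\textit{Proof}. If $\alpha=0$, then $\tilde h_a=h_a$ and Lemma \ref{L1} applies. Let $\alpha>0$. For $a\in\cP_n$, set
\[
(\Gamma a)(B)=\E(\tilde h_a\mid B\in\Pi)-\E h_a .
\]
Then $\langle\Gamma a,b\rangle=\Cov(\tilde h_a,h_b)=\Cov(\tilde h_a,\tilde h_b)$, so $\Gamma$ is self-adjoint on $\cP_n$.

Take $a=\chi_S$ with $|S|=r$, and let $w_S$ be the number of cycles meeting $S$. By (a),
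\begin{equation}\label{tilde}
\tilde h_a=\frac{(w_S-1)!}{(\beta+1)_{w_S-1}}=\beta\int_0^1x^{w_S}(1-x)^{\beta-1}\frac{dx}x .
\end{equation}
Fix $0<x<1$. Mark the blocks of an $(\alpha,\theta)$-partition of the positive integers independently with probability $x$. The marks of the letters are exchangeable. By de Finetti's theorem, there is a variable $Z=Z_x\in[0,1]$ such that, for each $j\ge0$, $\E Z^j$ is the mean of $x^w$ for an $(\alpha,\theta)$-partition of $j$ letters. Let $Y=Y_x$ be the analogous variable for $(\alpha,0)$, independent of $Z$.

Given $B\in\Pi$, the restrictions of $\sigma$ to $B$ and to $N\setminus B$ are independent, with the parameters $(\alpha,0)$ and $(\alpha,\theta)$. Consistency yields
\[
\E(x^{w_S}\mid B\in\Pi)=\E\,Y^{|S\cap B|}Z^{|S\setminus B|}=\E\prod_{i\in S}\big(Z+(Y-Z)\chi_i(B)\big),
\]
while $\E x^{w_S}=\E Z^r$. Expand the product, subtract $\E Z^r$ and integrate as in (\ref{tilde}). All integrals converge, because $\E Y=\E Z=x$ and so $\E|Y-Z|\le2x$. We obtain $\Gamma\chi_S\in\gamma_r\chi_S+\cP_{r-1}$, where
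\[
\gamma_r=\beta\int_0^1\E(Y_x-Z_x)^r\,(1-x)^{\beta-1}\frac{dx}x .
\]
As in Lemma \ref{L1}, it follows that $\Gamma=\gamma_r$ on $\cH_r$. Since $|Y-Z|\le1$, we have $0\le\gamma_r\le\gamma_2$ for even $r$. Lastly,
\[
\E(Y-Z)^2=\Var Y+\Var Z=x(1-x)\Big(1-\alpha+\frac{1-\alpha}{\theta+1}\Big),
\]
and $\beta\int_0^1(1-x)^\beta dx=\theta/(\theta+\alpha)$. This gives the value of $\gamma_2$. \qed

\medskip
Now we bound the effect of revealing one cluster. Put
\[
g(t)=\frac{t(t+\alpha)}{t+1},\qquad C(t)=\frac{tg'(t)}{g(t)}=1+\frac{t(1-\alpha)}{(t+\alpha)(t+1)} .
\]

\begin{lem}\label{L3}
For every function $F$ of $\sigma$,
\[
I(F):=\sum_\tau P(\tau)\big(\E(F\mid\tau\text{ occurs})-\E F\big)^2\le C(\theta)\Var F .
\]
Equality is possible only for the functions (\ref{pair}).
\end{lem}

\textit{Proof}. For $n\le1$ the function $F$ is constant, so let $n\ge2$. Choose orthonormal bases $\mathcal B_r$ of $\cH_r$, $r\in\{*,1,\dots,n\}$. The inner product of $a$ with the function $\tau\mapsto\E(F\mid\tau\text{ occurs})-\E F$ equals $\Cov(F,h_a)$. By Parseval's identity,
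\[
I(F)=\sum_rJ_r,\qquad J_r=\sum_{a\in\mathcal B_r}\Cov(F,h_a)^2 .
\]
By Lemma \ref{L1}, these $h_a$ are uncorrelated and have variances $\Lambda_r$. Hence $J_1=0$, and Bessel's inequality gives $\sum_{r\ne1}J_r/\Lambda_r\le\Var F$. Since $\Lambda_r>1$ only for even $r$,
\begin{equation}\label{B1}
I(F)\le\Var F+\sum_{r\ \rm even}\frac{d_r}{1+d_r}J_r\le\Var F+\frac1{\theta+2}\sum_{r\ \rm even}J_r .
\end{equation}
As $F$ depends only on $\sigma$, we have $\Cov(F,h_a)=\Cov(F,\tilde h_a)$. By Lemma \ref{L2}, the $\tilde h_a$ with $a\in\mathcal B_r$ and $r$ even are uncorrelated and have variances at most $\gamma_2$. A second use of Bessel's inequality gives
\begin{equation}\label{B2}
\sum_{r\ \rm even}J_r\le\gamma_2\Var F .
\end{equation}
It remains to note that $1+\gamma_2/(\theta+2)=C(\theta)$.

In the case of equality, (\ref{B1}) forces $J_r=0$ for even $r\ge4$, because $d_r<d_2$. Then $J_2=\gamma_2\Var F$. So, up to a constant, $F$ is a linear combination of the $\tilde h_a$ with $a\in\cP_2$. By (\ref{tilde}), or directly if $\alpha=0$, such combinations have the form (\ref{pair}). \qed

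\medskip
\textit{Proof of Theorem} \ref{T1}. For $0<t\le\theta$, set
\[
V(t)=\E\Var(F\mid\sigma_p),\qquad p=1-t/\theta .
\]
Then $V(\theta)=\Var F$, and (\ref{main}) is equivalent to
\begin{equation}\label{goal}
V(t)/g(t)\ge V(\theta)/g(\theta),\qquad t=q\theta .
\end{equation}
By (c), $V$ is a rational function without poles in $(0,\theta]$.

Fix $t$ and thin the clusters accordingly. Then restore each erased cluster independently with a small probability $\varepsilon$. The result is the thinning with $t(1-\varepsilon)$ in place of $t$. Let $F_1$ and $F_2$ be the conditional means of $F$ given what has been revealed before and after the restoration. We have
\[
V(t)-V(t-\varepsilon t)=\E(F_2-F_1)^2 .
\]

Condition on the clusters kept at the first stage. By (c), the others follow the model with parameter $t$ on the remaining letters. In that model $F$ becomes a function $f$, and we write $P_t$, $\E_t$ and $I_t$ for the corresponding quantities. Thus $F_1=\E_tf$. By (c) again, $F_2$ is the mean of $f$ when the restored clusters are fixed and the rest follows the model with parameter $t(1-\varepsilon)$. There are three cases.
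\begin{itemize}
\item Nothing is restored. Then $F_2-F_1=O(\varepsilon)$.
\item Exactly one cluster $\tau$ is restored. This has probability $\varepsilon P_t(\tau)+O(\varepsilon^2)$, and (b) gives $F_2=\E_t(f\mid\tau\text{ occurs})+O(\varepsilon)$.
\item At least two clusters are restored. This has probability $O(\varepsilon^2)$.
\end{itemize}
All sums are finite, so we may divide by $\varepsilon$ and let $\varepsilon\to0$. Using Lemma \ref{L3} with parameter $t$ on the remaining letters, we arrive at
\begin{equation}\label{ode}
tV'(t)=\E\,I_t(f)\le C(t)V(t)=\frac{tg'(t)}{g(t)}V(t).
\end{equation}
Hence $V/g$ is non-increasing on $(0,\theta]$, which proves (\ref{goal}).

If equality holds in (\ref{goal}), then $V/g$ is constant on $[q\theta,\theta]$. So (\ref{ode}) is an equality at $t=\theta$, where $f=F$. By Lemma \ref{L3}, $F$ has the form (\ref{pair}).

Conversely, let $F=\one\{i\sim j\}$ and $t=q\theta$. Then $F-\E(F\mid\sigma_p)$ vanishes unless both letters are erased, in which case it equals $F-(1-\alpha)/(t+1)$. Given $\sigma$, both are erased with probability $t/\theta$ if $i\sim j$, and with probability $[t]_2/[\theta]_2$ otherwise. Since $\E F=(1-\alpha)/(\theta+1)$, in either case we find that
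\[
\E\big(F-\E(F\mid\sigma_p)\,\big|\,\sigma\big)=\kappa\,(F-\E F).
\]
This relation is linear in $F$, so it holds for all functions (\ref{pair}). Multiplying it by $F$ and taking the mean, we get $V(t)=\kappa\Var F$. \qed

\medskip
\textit{Proof of the Corollary}. Let $t=q\theta\to0$. Consider a value $\rho$ of $\sigma_p$ whose set $A$ of erased letters has $|A|\ge2$; the other values do not contribute to $V(t)$. Its probability is
\[
t\,\theta^{w(\rho)}(|A|-1)!/(\theta)_n+O(t^2).
\]
Given $\rho$, the set $A$ is a single block with probability $1-O(t)$. It splits into two specified blocks $B,B'$ with probability
\[
t\,(|B|-1)!\,(|B'|-1)!/(|A|-1)!+O(t^2),
\]
and into more than two blocks with probability $O(t^2)$. Summing the conditional variances over $\rho$, we obtain
\[
V(t)=q^2\,\E\sum_{\{c,c'\}\subset\sigma}(\Delta_{cc'}F)^2+O(q^3).
\]
Now use $V(t)\ge\kappa\Var F$, with equality for (\ref{pair}), and $\kappa/q^2\to\theta+1$. \qed

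\section{Proof of Theorem 3}

In this section $\alpha=0$, $\eta=\min\{1,\theta\}$, and the implied constants depend only on $\theta$. Put
\[
\Theta(m)=\frac{(\theta)_m}{m!},\qquad\omega_m=\frac{\Theta(n-m)}{\Theta(n)},\qquad\pi_{jr}=\frac{(\theta/j)^r}{r!},
\]
with $\omega_m=0$ for $m>n$. Since $\Theta(m)\asymp(m+1)^{\theta-1}$, we have
\begin{equation}\label{ratio}
\Theta(m-s)/\Theta(m)\ll(s+1)^{1-\eta},\qquad0\le s\le m .
\end{equation}
We use Watterson's formula (see \cite[Chap.~5]{ABT}):
\begin{equation}\label{Wat}
\E\binom{k_i}r\binom{k_j}s=\pi_{ir}\pi_{js}\,\omega_{ir+js},\qquad i\ne j .
\end{equation}

Let $K$ be the symmetric $n\times n$ matrix with the entries
\[
K_{lm}=\theta\,\frac{\omega_{l+m}-\omega_l\omega_m}{\sqrt{lm\,\omega_l\omega_m}} .
\]
If $x_j=a_j\sqrt{\E k_j}$, then $\Var\sum_ja_jk_j=\|x\|^2+Kx\cdot x$. By \cite[Theorems 2 and 3]{BMS}, $K$ has an orthonormal eigenbasis $e_1,\dots,e_n$ with the eigenvalues $(-1)^rd_r$, where $d_r=(r-1)!/(\theta+1)_{r-1}$. Moreover, $e_r(m)$ is $\sqrt{m\omega_m}$ times a polynomial in $m$ of degree $r-1$. (This is also what (\ref{tri}) gives on functions of the cycle length.) In particular, $\|K\|\le1$.

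\begin{lem}\label{L4}
Let $\delta_n$ be the largest Euclidean norm of a column of $K$. Then $\delta_n\to0$.
\end{lem}

\textit{Proof}. For any $R\le n$, the squared norm of the $m$th column is
\[
\sum_rd_r^2e_r(m)^2\le\sum_{r<R}e_r(m)^2+d_R^2 .
\]
As $d_R\to0$, it suffices to show that $\max_m|e_r(m)|\to0$ for fixed $r$.

Let $W(m)$, $1\le m\le n$, be probabilities proportional to $m\omega_m$. Then $\max_mW(m)\ll n^{-\eta}$, and the law of $m/n$ tends to ${\rm Beta}(2,\theta)$. We have $e_r(m)^2=W(m)T(m/n)^2$, where $T$ is a polynomial of degree less than $r$ and of unit norm with respect to this law. The Gram matrix of $1,x,\dots,x^{r-1}$ tends to a positive definite limit. Hence $T$ is bounded on $[0,1]$ uniformly in large $n$, and the claim follows. \qed

\medskip
We may assume that $h_j(0)=0$. We may also assume that $h_1(n-1)=0$, because $k_1\ne n-1$. Write $\Sigma_j=\Var h_j(k_j)$ and $\Sigma=\sum_j\Sigma_j$.

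\begin{lem}\label{L5}
We have
\[
B_j:=\sum_{1\le k\le n/j}h_j(k)^2\pi_{jk}\,\omega_{jk}\le\big(1+O(j^{-\eta})\big)\Sigma_j .
\]
\end{lem}

\textit{Proof}. Let $z_j(m)$ be the probability that an Ewens permutation of $m$ letters has no cycle of length $j$. By (\ref{Wat}) and (\ref{ratio}), $1-z_j(m)\ll j^{-\eta}$ uniformly in $m$. For fixed $j$, $z_j(m)\to e^{-\theta/j}$ as $m\to\infty$ (see \cite{ABT}), and $z_j(m)>0$ unless $j=m=1$. Apart from this exception, therefore, $1/z_j(m)=1+O(j^{-\eta})$.

The event $k_j=k$ has probability $\pi_{jk}\omega_{jk}z_j(n-jk)$, and the exceptional term is absent from $B_j$. So $B_j\le(1+O(j^{-\eta}))\E h_j(k_j)^2$. Finally, $h_j(0)=0$ and the Cauchy inequality give $\Sigma_j\ge z_j(n)\E h_j(k_j)^2$. \qed

\medskip
\textit{Proof of Theorem} \ref{T3}. For $k\le n/j$, write
\[
h_j(k)=\sum_{1\le r\le n/j}b_{jr}\binom kr,\qquad b_{jr}=\sum_{k=1}^r(-1)^{r-k}\binom rkh_j(k).
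\]
Define $y_j\in\R^n$ by $y_j(jr)=b_{jr}\pi_{jr}\sqrt{jr\,\omega_{jr}/\theta}$, the other coordinates being zero. By (\ref{Wat}), $\Cov(h_i(k_i),h_j(k_j))=Ky_i\cdot y_j$ for $i\ne j$. With $y=\sum_jy_j$, this gives
\begin{equation}\label{dec}
\Var h=\Sigma+Ky\cdot y-\sum_jKy_j\cdot y_j .
\end{equation}

Factor $y_j(jr)^2=\zeta_{jr}\xi_{jr}$, where
\[
\zeta_{jr}=2^{-r}b_{jr}^2\pi_{jr}\omega_{jr},\qquad\xi_{jr}=\frac{2(2\theta/j)^{r-1}}{(r-1)!}.
\]
We have $b_{jr}^2\le2^r\sum_k\binom rkh_j(k)^2$ and $\binom{k+s}k\pi_{j,k+s}=\pi_{jk}\pi_{js}$. Hence, by (\ref{ratio}) and Lemma \ref{L5},
\begin{equation}\label{zeta}
\sum_r\zeta_{jr}\le\sum_kh_j(k)^2\pi_{jk}\sum_{s\ge0}\pi_{js}\,\omega_{jk+js}\ll B_j\sum_{s\ge0}\pi_{js}(js+1)\ll\Sigma_j .
\end{equation}
Furthermore,
\begin{equation}\label{xi}
\sum_r\xi_{jr}\le2e^{2\theta},\qquad\sum_{jr=m,\ r\ge2}\xi_{jr}\le\frac2m\sum_{r\ge2}\frac{r(2\theta)^{r-1}}{(r-1)!}\ll\frac1m .
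\end{equation}
By the Cauchy inequality, $(\sum_m|y_j(m)|)^2\ll\Sigma_j$. The entries of $K$ do not exceed $\delta_n$ in modulus, so the last sum in (\ref{dec}) is $O(\delta_n\Sigma)$.

Fix an integer $1\le L<n$ and split $y=u+v+v'$. Here $v$ is the restriction of $y$ to $m\le L$. For $m>L$, we put
\[
u(m)=y_m(m)=h_m(1)\sqrt{\theta\omega_m/m},\qquad v'(m)=\sum_{jr=m,\ r\ge2}y_j(m),
\]
and both vectors vanish for $m\le L$. Since $y_m(m)^2\le B_m$, Lemma \ref{L5}, (\ref{zeta}) and (\ref{xi}) yield
\[
\|u\|^2\le\big(1+O(L^{-\eta})\big)\Sigma,\qquad\|v\|^2\ll\Sigma,\qquad\|v'\|^2\ll\Sigma/L .
\]
Also, $\|Kv\|\le\delta_n\sqrt L\,\|v\|$. As $Ky\cdot y-Ku\cdot u=K(v+v')\cdot(y+u)$, it follows from (\ref{dec}) that
\begin{equation}\label{fin}
\Var h=\Sigma+Ku\cdot u+O\big((L^{-1/2}+\delta_n\sqrt L)\,\Sigma\big).
\end{equation}
Now $Ku\cdot u\le d_2\|u\|^2$ with $d_2=1/(\theta+1)$. Letting first $n\to\infty$ and then $L\to\infty$, we obtain the upper bound.

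For the lower bound, replace $h_j(k)$ by $h_j(k)-\lambda jk$ and set $h_1(n-1)=0$ again. This does not change $\Var h$. It changes $u$ by $-\lambda\sqrt{\theta m\omega_m}$ in the coordinates $m>L$, that is, by a multiple of the restriction of $e_1$. So $\lambda$ can be chosen to make $u\perp e_1$. Then $Ku\cdot u\ge-d_3\|u\|^2$, and (\ref{fin}) gives the claim, because $1-d_3=\theta(\theta+3)/((\theta+1)(\theta+2))$.

It remains to check sharpness. For $h_j(k)=a_jk$ and $x_j=a_j\sqrt{\E k_j}$, we have
\[
\Sigma=\sum_j(1+K_{jj})x_j^2=\big(1+O(\delta_n)\big)\|x\|^2 .
\]
Subtracting $\lambda jk$ changes $x$ by a multiple of $e_1$. Hence the choices $x=e_2$ and $x=e_3$ attain the two constants in the limit. \qed

\medskip
{\bf Concluding remark.} The term $\varepsilon_n$ in the upper bound of Theorem \ref{T3} cannot be omitted. For $n=2$ and $h=k_2-k_1/2$, the variance is twice the sum of the variances of the summands. We have not determined the order of $\varepsilon_n$. The Ewens--Pitman law also exists for $-\alpha<\theta\le0$. There the representation (\ref{clus}) is no longer available, and our results do not cover that range.

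\end{document}
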